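\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{quesA}{Question A}
\newtheorem*{quesB}{Question B}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vw}{\vec{\omega}}
\newcommand{\svect}{\underline{\mathrm{vect}}\mbox{-}\XX}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}

\begin{document}

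\title{Tilting objects in a single Picard orbit of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all tilting objects in the stable category of vector bundles on a weighted projective line whose indecomposable summands are line bundle twists of one another. They occur only for weight type $(2,p,q)$, and they consist of Auslander bundles. We parametrize them by lattice paths on a torus and count them by a closed formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\XX$ be a weighted projective line in the sense of Geigle and Lenzing \cite{GL}, with weights $2\le p_1\le\dots\le p_t$. Factoring out the line bundles from the category of vector bundles gives a triangulated category $\svect$, which is the graded singularity category of the coordinate algebra of $\XX$. It is zero for $t\le2$, so we assume $t\ge3$. It always has a tilting object \cite{KLM,HIMO}.

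The Picard group $\LL$ of $\XX$ has generators $\vx_1,\dots,\vx_t$ and relations $p_1\vx_1=\dots=p_t\vx_t=:\vc$, and it acts on $\svect$ by twists. Put $\vw=(t-2)\vc-\sum_i\vx_i$ and $\bar x_i=\vw+\vx_i$. The simplest orbit is that of the middle term $E$ of the almost split sequence
\begin{equation}\label{ar}
0\to\mathcal O(\vw)\to E\to\mathcal O\to0 .
\end{equation}
Its members are the \emph{Auslander bundles}.

Kussin, Lenzing and Meltzer found a tilting object in this orbit for type $(2,3,q)$, and asked for one in type $(2,p,q)$ \cite[Proposition 6.9, Remark 6.10]{KLM}. Dong and Ruan \cite[Theorem B]{DR} produced two, namely
\[
T_1=\bigoplus_{a,b}E(a\bar x_3+b\bar x_2),\qquad T_2=\bigoplus_{a,b}E(a\bar x_3+b\bar x_1),
\]
where $0\le a\le p-2$ and $0\le b\le q-2$. Dong and Zhang \cite{DZ} recovered both by recollements. Chen, Ruan and Weng \cite{CRW} and Weng \cite{W} extended $T_1$ to Brieskorn--Pham singularities, using suspensions as well as twists. These results construct particular objects, and they lead to the following question.

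\begin{quesA}
For weight type $(2,p,q)$, which direct sums of Auslander bundles are tilting, and how many are there?
\end{quesA}

Our answer uses certain subsets of $\ZZ/p\times\ZZ/q$, which we call \emph{frames} (Definition \ref{frame}). A frame consists of a lattice path that goes once around the torus horizontally, first rising and then falling, together with a monotone path through the remaining rows. Write $\binom nr_p=\sum_{j\equiv r\ (\mathrm{mod}\ p)}\binom nj$.

\begin{thmA}[Theorems \ref{class} and \ref{count}]
Let $\XX$ have weight type $(2,p,q)$ with $3\le p\le q$. Up to twist, the tilting objects in $\svect$ consisting of Auslander bundles are exactly the objects
\[
\bigoplus_{(a,b)\in\Delta}E(a\bar x_3+b\bar x_2),
\]
where $\Delta$ is a connected component of the preimage in $\ZZ^2$ of the complement of a frame. Their number up to twist is
\begin{equation}\label{formula}
N(p,q)=\sum_{r=0}^{p}\binom{p+q-2r}{-r}_{\!p}-4\binom{p+q-2}{-1}_{\!p}-\binom q0_{\!p}+\binom{q-2}{-1}_{\!p}.
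\end{equation}
\end{thmA}

For example, $N(3,q)=5\cdot2^{q-3}$, and $N(p,p)=5,19,71,267$ for $p=3,4,5,6$. For type $(2,2,q)$ the only such tilting object up to twist is $T_1$ (Proposition \ref{twopq}).

One may pose the same problem for any orbit and any weights. For the Auslander orbit and $t=3$, the existence part is a case of a question in \cite{W}.

\begin{quesB}
For which $\XX$ and which indecomposable bundles $F$ is some direct sum of twists of $F$ a tilting object in $\svect$?
\end{quesB}

We answer it with no restriction on the rank of $F$ or on the number of weights.

\begin{thmB}[Theorem \ref{orbit}]
Let $F$ be an indecomposable vector bundle on $\XX$. Some direct sum of twists of $F$ is a tilting object in $\svect$ if and only if $\XX$ has weight type $(2,p,q)$ and $F$ is an Auslander bundle.
\end{thmB}

Thus the objects above are all the tilting objects that lie in one Picard orbit, on any weighted projective line. When no weight is $2$, the objects of \cite{W} just mentioned involve suspensions that are not twists. We do not classify objects of that kind.

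Section \ref{s2} compares the morphisms between twists of an arbitrary bundle with those between Auslander bundles. Section \ref{s3} turns Question A into an extremal problem on a triangulated torus and proves Theorem A. Section \ref{s4} proves Theorem B.

\section{Twists of an indecomposable bundle}\label{s2}

The ground field $\kk$ is algebraically closed, of any characteristic. The degree map $\delta:\LL\to\QQ$ is given by $\delta(\vx_i)=1/p_i$.

\subsection{The stable category}
Let $R$ be the $\LL$-graded coordinate algebra of $\XX$. It is a complete intersection of codimension $t-2$ with generators $x_i$ of degree $\vx_i$, and any two of the powers $x_i^{p_i}$ form a basis of $R_{\vc}$. Let $R^i$ be the subalgebra generated by the $x_j$ with $j\ne i$. It is the coordinate algebra obtained by omitting the weight $p_i$, and $R$ is free over it with basis $1,x_i,\dots,x_i^{p_i-1}$. Sorting degrees by their class in $\LL/\langle\vx_j:j\ne i\rangle=\ZZ/p_i$ decomposes a graded $R$-module into $R^i$-modules:
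\begin{equation}\label{dec}
F=\bigoplus_{a\in\ZZ/p_i}F_a .
\end{equation}

We identify vector bundles with graded maximal Cohen--Macaulay $R$-modules, and $\DD=\svect$ with the graded singularity category of $R$ \cite{GL,B}. An object $T$ is \emph{extension-free} if $\sHom(T,T[n])=0$ for all $n\ne0$. It is \emph{tilting} if it is basic and extension-free, and the thick subcategory $\langle T\rangle$ that it generates is $\DD$. We use the following known facts.

\begin{lem}\label{known}
\begin{enumerate}
\item \textup{\cite[Chapter 4]{HIMO}} The category $\DD$ has Serre functor $(\vw)[1]$ and is generated by the modules $\kk(\vx)$, $\vx\in\LL$. It is the bounded derived category of an algebra of finite global dimension whose simple modules are indexed by the interval $[0,\vc+2\vw]$ of $\LL$. For $t=3$ this is the connected algebra $\bigotimes_i\kk\vec A_{p_i-1}$.
\item \textup{\cite[Corollary B.2, Proposition 6.8]{KLM}} Let $t=3$. Then $[2]\cong(\vc)$, and $[1]\cong(\vx_i)$ if $p_i=2$.
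\item \textup{\cite[Corollary 4.14]{KLM}} Let $t=3$. Then $\sHom(E,E(\vx))$ is one-dimensional for $\vx\in\{0,\bar x_1,\bar x_2,\bar x_3\}$ and zero otherwise.
\end{enumerate}
\end{lem}

Put $P=\prod_ip_i$. We have $\vc+2\vw=(t-3)\vc+\sum_i(p_i-2)\vx_i$. Fix integers $0\le l_i<p_i$, of which exactly $j$ satisfy $l_i=p_i-1$. Then the interval in (1) contains $\max(0,t-2-j)$ elements of the form $\sum_il_i\vx_i+l\vc$. Summing, we find that every tilting object has
\begin{equation}\label{rho}
\rho=P\Big(t-2-\sum_i\frac1{p_i}\Big)+\sum_i(p_i-1)+2
\end{equation}
indecomposable summands, whose classes form a basis of $K_0(\DD)$. For $t=3$ this reads $\rho=\prod_i(p_i-1)$.

For a finite set $\Sigma\subset\LL$ we write $F_\Sigma=\bigoplus_{\vx\in\Sigma}F(\vx)$. If $F$ is indecomposable and $F_\Sigma$ is tilting, then $|\Sigma|=\rho$.

\subsection{Morphisms between twists}
In this subsection $t=3$. Since \eqref{ar} is almost split, its graded global sections form an exact sequence $0\to R(\vw)\to E\to R\to\kk\to0$. Hence $\kk\cong E[1]$ in $\DD$. The first lemma is a form of the generation step used in \cite[Section 4]{DR}.

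\begin{lem}\label{line}
Fix $i$ and $\vy\in\LL$. The classes of the objects $E(\vy-l\vx_i)$, $0\le l<p_i$, sum to zero in $K_0(\DD)$. Each of these objects lies in the thick subcategory generated by the others.
\end{lem}

\begin{proof}
The module $R/(x_j:j\ne i)=\kk[x_i]/(x_i^{p_i})$ has finite projective dimension, so it is zero in $\DD$. Its composition factors are the $\kk(-l\vx_i)$.
\end{proof}

The next lemma shows that the non-zero morphisms in Lemma \ref{known}(3) have counterparts in every orbit.

\begin{lem}\label{forced}
Let $F$ be an indecomposable bundle of rank at least two. Then for every $i$,
\[
\sHom(F,F(-\vx_i)[1])\ne0\quad\text{and}\quad\sHom(F,F(\bar x_i))\ne0 .
\]
\end{lem}

\begin{proof}
The two spaces are Serre dual. Suppose that the first one, which is $\mathrm{Ext}^1_R(F,F(-\vx_i))$, vanishes. The sequence
\[
0\to F(-\vx_i)\xrightarrow{x_i}F\to F/x_iF\to0
\]
shows that the map $\mathrm{End}(F)\to\mathrm{End}(F/x_iF)$ on degree zero endomorphisms is onto. As $\mathrm{End}(F)$ is local, $F/x_iF$ is indecomposable. For this module \eqref{dec} is a decomposition into $R$-modules, so $F/x_iF$ is concentrated in one class $a$.

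It follows that $F_{a+l}=x_i^lF_a$ for $0\le l<p_i$. Since $x_i$ acts injectively, $F\cong R\otimes_{R^i}F_a$. But $R^i$ is a polynomial ring in two variables, so the maximal Cohen--Macaulay $R^i$-module $F_a$ is free. Then $F$ is free, a contradiction.
\end{proof}

We can also recognize Auslander bundles by two vanishing conditions. The proof is a standard splitting argument along a regular sequence; compare \cite{T}.

\begin{lem}\label{recog}
Let $p_1=2$, and let $F$ be an indecomposable bundle of rank at least two. If $\sHom(F,F(\vx_2))=\sHom(F,F(\vx_3))=0$, then $F$ is an Auslander bundle.
\end{lem}

\begin{proof}
The sequence $x_2,x_3$ is $F$-regular. Multiplication by $x_2$ on $F$ is zero in $\DD$, so $F'=F/x_2F$ is isomorphic in $\DD$ to $F\oplus F(-\vx_2)[1]$. Multiplication by $x_3$ is a natural transformation on $\DD$, and it vanishes on both summands. Hence $F'$, and therefore $F$, is a direct summand of $F'/x_3F'$ in $\DD$.

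The module $F'/x_3F'$ is a graded module over $R/(x_2,x_3)=\kk[x_1]/(x_1^2)$. So it is a direct sum of twists of $\kk$ and of $R/(x_2,x_3)$. The latter is zero in $\DD$, and $\kk\cong E(\vx_1)$. The Krull--Schmidt property gives the claim.
\end{proof}

\section{Tilting objects consisting of Auslander bundles}\label{s3}

Throughout this section the weight type is $(2,p,q)$ with $3\le p\le q$.

\subsection{Frames on the torus}
We call the elements $(a,b)$ of $G=\ZZ/p\times\ZZ/q$ \emph{cells}. A \emph{row} is given by fixing $b$, and a \emph{column} by fixing $a$. Two elements of $G$, or of $\ZZ^2$, are \emph{adjacent} if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. This makes $G$ the vertex set of a triangulated torus. A closed walk has \emph{class} $(m,n)$ if its steps add up to $(mp,nq)$. Two closed walks without a common cell have intersection number zero, so their classes are proportional.

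We have $\bar x_3=\vx_1-\vx_2$, $\bar x_2=\vx_1-\vx_3$ and $\bar x_1=\bar x_2+\bar x_3$. The homomorphism
\[
\phi:\ZZ^2\to\LL,\qquad(a,b)\mapsto a\bar x_3+b\bar x_2,
\]
identifies $G$ with $\LL/\ZZ\vx_1$, and $\phi(mp,nq)=(m(p-2)+n(q-2))\vx_1$. By Lemma \ref{known}, $E_\Sigma$ is extension-free if and only if, for all $\vx,\vy\in\Sigma$ and $\varepsilon\in\{0,1\}^2$,
\begin{equation}\label{star}
\vy-\vx\equiv\phi(\varepsilon)\pmod{\ZZ\vx_1}\quad\Longrightarrow\quad\vy-\vx=\phi(\varepsilon).
\end{equation}
This says that $\Sigma$ maps bijectively onto a set $S\subseteq G$, and that walks in $S$ lift to $\Sigma$ along $\phi$. So a set $S$ has a lift satisfying \eqref{star} exactly when the class $(m,n)$ of each closed walk in $S$ satisfies
\[
m(p-2)+n(q-2)=0 .
\]
We then call $S$ \emph{balanced}. The lift is unique up to adding a multiple of $\vx_1$ on each connected component of $S$.

We shall find the largest balanced sets. A related problem, for other adjacency relations, was studied by Bollob\'as, Kindler, Leader and O'Donnell \cite{BKLO}. Put $\mathsf H=(1,0)$, $\mathsf U=(1,1)$ and $\mathsf D=(0,-1)$.

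\begin{defn}\label{frame}
A \emph{belt of height $0$} is a row. A \emph{belt of height $h\ge1$} is the set of cells of a closed walk with step sequence
\begin{equation}\label{word}
\mathsf H^{r_0}\,\mathsf U\,\mathsf H^{r_1}\,\mathsf U\cdots\mathsf U\,\mathsf H^{r_h}\;\mathsf D\,\mathsf H^{s_{h-1}}\,\mathsf D\cdots\mathsf H^{s_1}\,\mathsf D,
\end{equation}
where $r_0,r_h\ge1$, the other exponents are non-negative, and $h+\sum r_j+\sum s_j=p$.

A \emph{frame} is a set $C\subset G$ consisting of a belt and one cell from each row that the belt does not meet, such that any two consecutive rows are joined by a pair of adjacent cells of $C$.
\end{defn}

A belt meets $h+1\le p-1<q$ rows. The walk \eqref{word} passes through the columns in cyclic order and moves downwards inside each of them. Hence it visits $p+h$ distinct cells and is determined by the belt. Each row that meets the belt contains at least two of its cells. So a frame determines its belt, and it has $p+q-1$ cells.

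We need the following version of the Hex theorem \cite{G}.

\begin{lem}\label{hex}
Give the cylinder $Y=\ZZ/p\times\{0,\dots,q\}$ the adjacency above. If $U\subseteq Y$ contains no path from row $0$ to row $q$, then $Y\setminus U$ contains a closed walk with non-zero winding number.
\end{lem}

\begin{proof}
Attach a row $-1$. Let $U'$ consist of this row and the cells joined to row $0$ inside $U$. Extend the indicator function of $U'$ linearly over the triangles. Its level set at $1/2$ is a disjoint union of circles that separates the two ends, so one of the circles winds around the cylinder. Each edge crossed by this circle has one end outside $U'$. These ends lie in $Y\setminus U$ and form the required walk.
\end{proof}

\begin{prop}\label{extremal}
Let $S\subseteq G$ have at least $(p-1)(q-1)$ cells. Then $S$ is balanced if and only if $C=G\setminus S$ is a frame. In this case every closed walk in $S$ has class $(0,0)$.
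\end{prop}

\begin{proof}
A frame contains closed walks of classes $(1,0)$ and $(e,1)$ for some $e$. The class of a closed walk in its complement is proportional to both, hence zero.

Conversely, let $S$ be balanced. Then $S$ contains no row. Since $|C|\le p+q-1<2q$, some row contains exactly one cell of $C$. Cut the torus along this row to obtain the cylinder $Y$. Let $\tilde S$ and $\tilde C$ be the preimages of $S$ and $C$, so that $|\tilde C|\le p+q$.

\emph{Step 1: a vertical path.} As $S$ is balanced, no closed walk in $\tilde S$ winds around $Y$. By Lemma \ref{hex}, $\tilde C$ contains a simple path $\gamma$ from row $0$ to row $q$. It has fewer than $p+q$ steps, and its image in $G$ is closed, of some class $(e,1)$. Each step changes $b-a$ by at most one, and the total change is $q-ep$. Hence $e\ge0$.

A closed walk in $S$ is disjoint from $\gamma$, so its class is $(ne,n)$ for some $n$. Since $S$ is balanced, $n(e(p-2)+q-2)=0$, and thus $n=0$.

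\emph{Step 2: a horizontal cycle.} The set $\tilde S$ contains no path from row $0$ to row $q$. Indeed, $S$ is connected within the row that was cut, so such a path would close up to a walk with $n=1$. By Lemma \ref{hex}, $\tilde C$ contains a closed walk with non-zero winding number. Let $Z$ be a shortest one. It has no repeated cell, and we orient it positively.

Suppose that $Z$ meets $h+1$ rows of $Y$. At least $p$ of its steps increase $a$, at least $h$ decrease $b$, and no step does both. The other $q-h$ rows of $Y$ meet $\gamma$. Therefore
\[
p+q\ge|\tilde C|\ge(p+h)+(q-h),
\]
and equality holds. So $\tilde C$ consists of $Z$ and one cell in each of the other rows. Moreover, $Z$ has exactly $p$ steps from $\{\mathsf H,\mathsf U\}$, exactly $h$ descending steps, and no further step.

\emph{Step 3: the shape of $Z$.} The horizontal displacement of $Z$ is at least $p$, so every descending step is $\mathsf D$. There are then $h$ steps $\mathsf U$. As $Z$ meets $h+1$ rows, all steps $\mathsf U$ precede all steps $\mathsf D$ when we start in the lowest row. A consecutive pair $\mathsf{UD}$ or $\mathsf{DU}$ could be replaced by $\mathsf H$, against minimality. Hence $Z$ is a row or has the form \eqref{word}. In particular it has at least two cells in each row that it meets, so it avoids rows $0$ and $q$. Thus $Z$ is a belt in $G$. The path $\gamma$ joins any two consecutive rows, so $C$ is a frame.
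\end{proof}

\subsection{The classification}
The elements $\bar x_i$ have positive degree. By Lemma \ref{known}(3), the bundles $E(\vx)$, $\vx\in\LL$, are therefore pairwise non-isomorphic.

\begin{thm}\label{class}
For a finite set $\Sigma\subset\LL$ the following are equivalent.
\begin{enumerate}
\item $E_\Sigma$ is a tilting object.
\item $E_\Sigma$ is extension-free and $|\Sigma|=(p-1)(q-1)$.
\item $\Sigma=\vy+\phi(\Delta)$, where $\vy\in\LL$ and $\Delta$ is a connected component of the preimage in $\ZZ^2$ of the complement of a frame.
\end{enumerate}
This gives a bijection between frames up to translation and tilting objects consisting of Auslander bundles up to twist.
\end{thm}

\begin{proof}
By \eqref{rho}, (1) implies (2). Assume (2), and let $S\subset G$ be the image of $\Sigma$. By Proposition \ref{extremal}, $C=G\setminus S$ is a frame. For $(a,b)\in G$ the object $E_{a,b}=E(-a\vx_2-b\vx_3)$ is well defined up to even suspension. The summands of $E_\Sigma$ are suspensions of the $E_{a,b}$ with $(a,b)\in S$. If we order $\Sigma$ by degree, their Euler matrix is unitriangular by Lemma \ref{known}(3). So their classes in $K_0(\DD)$ are linearly independent.

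Form a bipartite graph whose vertices are the $p$ columns and the $q$ rows, and whose edges are the cells of $C$. We claim that it is connected. Let $I$ and $J$ be the sets of columns and of rows in one component. By Lemma \ref{line},
\[
\sum_{(a,b)\in G}\big(\mathbf 1_I(a)-\mathbf 1_J(b)\big)[E_{a,b}]=0 .
\]
The coefficients vanish on $C$, and hence also on $S$ by linear independence. So the component contains all vertices, as claimed. The graph has $p+q-1$ edges, so it is a tree.

Consider the cells $(a,b)$ with $E_{a,b}\notin\langle E_\Sigma\rangle$. They are edges of this tree. By Lemma \ref{line}, no row or column contains exactly one of them. A forest with an edge has a leaf, so there are no such cells. Thus $\langle E_\Sigma\rangle$ contains every $\kk(\vx)$, and (1) follows from Lemma \ref{known}(1).

The algebra $\sEnd(E_\Sigma)$ is now derived equivalent to a connected algebra, so $S$ is connected. The complement of any frame is balanced and hence has a lift satisfying (2). We conclude that the complement $S$ of every frame is connected. All closed walks in $S$ have class zero, so each component $\Delta$ of its preimage maps isomorphically onto $S$, and $\phi(\Delta)$ satisfies \eqref{star}. The lifts of $S$ satisfying \eqref{star} are therefore exactly the sets $n\vx_1+\phi(\Delta)$, $n\in\ZZ$. Since twisting translates $S$, this proves the equivalence of (2) and (3), and the last assertion.
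\end{proof}

For $\Delta$ as in the theorem, let $A_\Delta$ be the algebra with basis $e_{u,v}$, where $u,v\in\Delta$ and $v-u\in\{0,1\}^2$. Set $e_{u,v}e_{v,w}=e_{u,w}$ if $w-u\in\{0,1\}^2$, and let all other products be zero.

\begin{cor}
We have $\sEnd(E_{\phi(\Delta)})^{op}\cong A_\Delta$. Hence every $A_\Delta$ is derived equivalent to $\kk\vec A_{p-1}\otimes\kk\vec A_{q-1}$.
\end{cor}

\begin{proof}
The morphism spaces are given by Lemma \ref{known}(3). The Serre functor is the twist by $\bar x_1=\phi(1,1)$, so non-zero morphisms along two consecutive sides of a unit square have non-zero composite. Choose non-zero morphisms along all horizontal edges of $\ZZ^2$ and along one column. There is then a unique choice along the remaining vertical edges that makes all unit squares commute.
\end{proof}

\begin{exm}
The frames of $T_1$ and $T_2$ have a belt of height $0$. Their remaining cells lie on a column and on a diagonal, respectively. For $p=q=4$, here is a frame with belt $\mathsf{HUUHDD}$, together with the corresponding set $\Delta$:
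\[
C=\begin{matrix}\cdot&\times&\cdot&\cdot\\ \times&\cdot&\cdot&\times\\ \times&\cdot&\times&\cdot\\ \times&\times&\cdot&\cdot\end{matrix}
\qquad\qquad
\Delta=\begin{matrix}\cdot&\cdot&\bullet&\cdot\\ \cdot&\bullet&\bullet&\cdot\\ \cdot&\bullet&\bullet&\bullet\\ \bullet&\bullet&\cdot&\cdot\\ \bullet&\cdot&\cdot&\cdot\end{matrix}
\]
\end{exm}

\subsection{The counting formula}

\begin{thm}\label{count}
Up to twist, the number of tilting objects consisting of Auslander bundles is the number $N(p,q)$ in \eqref{formula}. In particular,
\[
N(3,q)=5\cdot2^{q-3},\qquad N(p,p)=\sum_{r=0}^p\binom{2r}r-4\binom{2p-2}{p-1}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{class} we must count frames up to translation. If the belt has height $0$, the other cells form an arbitrary path with $q-2$ steps, each equal to $(0,1)$ or $(1,1)$. This gives $2^{q-2}$ classes.

Let $h\ge1$, and translate so that the walk \eqref{word} starts at $(0,0)$. The cells of the frame in rows $-1$ and $h+1$ are
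\[
(r_0-\alpha,\,-1)\quad\text{and}\quad(h+r_0+\dots+r_{h-1}+\beta,\,h+1),
\]
with $0\le\alpha\le r_0+1$ and $0\le\beta\le r_h+1$. The numbers $\alpha$ and $\beta$ are unique because $r_0,r_h\le p-2$. The second cell is joined to the first by $q-h-2$ steps, each equal to $(0,1)$ or $(1,1)$. If $\sigma$ of these steps are $(1,1)$, the only condition on the data is
\begin{equation}\label{cong}
\alpha+\beta+\sigma+h+r_1+\dots+r_{h-1}\equiv0\pmod p .
\end{equation}

Let $\zeta$ record the left side of \eqref{cong}, and let $w$ record $h+\sum r_j+\sum s_j$. Put
\[
\theta=1+\zeta,\qquad W=\frac1{(1-w)(1-\zeta w)},\qquad J=W-1-\theta w .
\]
Each of the pairs $(r_0,\alpha)$ and $(r_h,\beta)$ contributes $J/w$. Each pair $(r_j,s_j)$ with $0<j<h$ contributes $W$. So the generating function is
\[
\Phi=\sum_{h\ge1}(J/w)^2\,W^{h-1}(\zeta w)^h\,\theta^{q-h-2}\in\QQ(\zeta)[[w]].
\]
Its coefficient $\Phi_p$ of $w^p$ is a polynomial in $\zeta$. For a polynomial $f$, let $\Lambda(f)$ be the sum of its coefficients in degrees divisible by $p$. The number we want is $2^{q-2}+\Lambda(\Phi_p)$.

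Set $v=\theta w$ and $z=\zeta/\theta^2$. Then $W^{-1}=1-v+zv^2=(1-v)(1-zv)+zv$. Summing the geometric series and expanding $J^2=(W-(1+v))^2$ gives
\[
\theta^{-q}\Phi=\frac{zJ^2}{vW(1-v)(1-zv)}
=\frac{(1-zv-zv^2)^2}{v^2(1-v)(1-zv)}-\frac W{v^2}+\frac{z(1+v)^2}v .
\]
By partial fractions, the coefficient of $v^p$ in the first term on the right is
\[
\frac{(1-2z)^2-z^{p+1}}{1-z}=\sum_{r=0}^pz^r-4z .
\]
The third term does not contribute. Hence
\[
\Phi_p=\sum_{r=0}^p\zeta^r\theta^{p+q-2r}-4\zeta\theta^{p+q-2}-\theta^{q-2}(1+\zeta+\dots+\zeta^{p+2}).
\]
Finally,
\[
\Lambda\big(\theta^{q-2}(\zeta^3+\dots+\zeta^{p+2})\big)=2^{q-2},\qquad
\theta^{q-2}(1+\zeta+\zeta^2)=\theta^q-\zeta\theta^{q-2},
\]
and $\Lambda(\zeta^r\theta^n)=\binom n{-r}_p$. This proves \eqref{formula}.

The value of $N(p,p)$ follows by substitution. For $p=3$ we have $\Phi_3=\zeta(1+\zeta+\zeta^2)^2\theta^{q-3}$, so $N(3,q)=2^{q-2}+3\cdot2^{q-3}$.
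\end{proof}

\section{Picard orbits containing a tilting object}\label{s4}

In this section $F$ is an indecomposable bundle such that $F_\Sigma$ is tilting for some $\Sigma\subset\LL$. In particular $F$ has rank at least two, and $|\Sigma|=\rho$.

\subsection{Three weights}

\begin{prop}\label{twopq}
If $\XX$ has type $(2,p,q)$, then $F$ is an Auslander bundle. If moreover $p=2$, then $F_\Sigma$ is a twist of $T_1$.
\end{prop}

\begin{proof}
\emph{Case 1: $3\le p\le q$.} By Lemma \ref{forced}, $\Sigma$ satisfies \eqref{star}. So its image $S$ in $G$ is the complement of a frame $C$, by Proposition \ref{extremal}. Some row contains only one cell of $C$, so $S$ contains two cells differing by $(1,0)$.

It also contains two cells differing by $(0,1)$. Indeed, if $p<q$, then two consecutive rows contain one cell of $C$ each. If $p=q$, then some column contains at most one cell of $C$.

By \eqref{star}, $\Sigma$ contains two elements differing by $\bar x_3$ and two differing by $\bar x_2$. Hence
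\begin{equation}\label{vanish}
\begin{aligned}
\sHom(F,F(\vx_2))&\cong\sHom(F(\bar x_3),F[1])=0,\\
\sHom(F,F(\vx_3))&\cong\sHom(F(\bar x_2),F[1])=0,
\end{aligned}
\end{equation}
and Lemma \ref{recog} applies.

\emph{Case 2: $p=2$.} Both $\vx_1$ and $\vx_2$ act as $[1]$, and $q\bar x_2=(q-2)\vx_1$. So the $q-1$ summands of $F_\Sigma$ have the form $F(b\bar x_2)[n_b]$, with the integers $b$ distinct modulo $q$. After a twist we may take $b=0,\dots,q-2$. By Lemma \ref{forced} all $n_b$ are equal. Thus $F_\Sigma$ is a twist of $\bigoplus_{b=0}^{q-2}F(b\bar x_2)$.

We have $\sHom(F,F(\vx_2))\cong\sHom(F,F[1])=0$. The space $\sHom(F,F(\vx_3))$ vanishes for the same reason if $q=2$, and as in \eqref{vanish} if $q\ge3$. Lemma \ref{recog} applies again.
\end{proof}

\begin{prop}\label{three}
If $t=3$, then $p_1=2$.
\end{prop}

\begin{proof}
Suppose $p_1\ge3$. Since $(\vc)\cong[2]$, the set $\Sigma$ maps bijectively onto a subset $S$ of $\LL/\ZZ\vc=\prod_i\ZZ/p_i$. Let $e_i$ be the image of $\vx_i$. We have $\sHom(F,F(\vy)[1])\ne0$ for $\vy=-\vx_i$ by Lemma \ref{forced}, and for $\vy=\vw$ by Serre duality. A twist by $\vc$ preserves the parity of the degree of a morphism. Therefore:
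\begin{itemize}
\item[(a)] no two elements of $S$ differ by some $e_i$ or by $e_1+e_2+e_3$.
\end{itemize}
Let $\{i,j,k\}=\{1,2,3\}$. By Lemma \ref{forced}, a difference of two elements of $\Sigma$ that is congruent to $\bar x_k$ modulo $\vc$ is equal to $\bar x_k$. As $\delta(\bar x_k)>0$ and $\Sigma$ is finite, we obtain:
\begin{itemize}
\item[(b)] $S$ contains no coset of the subgroup $\langle e_i+e_j\rangle$.
\end{itemize}

By (a),
\[
(p_1-1)(p_2-1)(p_3-1)=|S|\le\lfloor p_i/2\rfloor\, p_jp_k .
\]
If $p_i$ is odd, this gives $(p_j-2)(p_k-2)\le2$, so the other two weights are $3,3$ or $3,4$. Applying this again to one of these weights $3$, we get type $(3,3,3)$ or $(3,3,4)$. If all weights are even, then $\prod_i(1-1/p_i)\le\frac12<\frac34\cdot\frac56\cdot\frac56$, so the type is $(4,4,r)$ with $r\ge4$. We now look at the layers of $S$ on which the third coordinate is constant.

\emph{Case 1: type $(4,4,r)$.} Two neighbouring cosets of $\langle e_1+e_2\rangle$ in $(\ZZ/4)^2$ form an $8$-cycle whose steps are alternately $e_1$ and $e_2$. By (a) and (b), a layer of $S$ contains at most three of its vertices. So each layer has at most six elements, and $|S|\le6r<9(r-1)$, a contradiction.

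\emph{Case 2: type $(3,3,r)$ with $r=3$ or $4$.} By (a), a layer has at most three elements. By (a) and (b), a layer with three elements is a line $a+b=d$ in $(\ZZ/3)^2$. By (a), the next layer then lies in the line $a+b=d+1$. For $r=4$ we have $|S|=12$, so all four layers are such lines, which forces $4\equiv0\pmod3$. For $r=3$ the layers have sizes $3,3,2$. Then $S$ consists of eight of the nine points of a coset of $\langle e_1+e_3,e_2+e_3\rangle$, contradicting (b).
\end{proof}

\subsection{More than three weights}
Here we use induction from the subalgebras $R^i$. For $p_i=2$ this goes back to Kn\"orrer \cite{K}.

\begin{lem}\label{induce}
Let $X$ be a vector bundle and $U=R\otimes_{R^i}X$. Then $U$ has a filtration whose factors, from the top, are $X,X(-\vx_i),\dots,X(-(p_i-1)\vx_i)$. Moreover, there is an exact sequence of graded $R$-modules
\[
0\to X(-\vc)\to U(-\vx_i)\to U\to X\to0 .
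\]
\end{lem}

\begin{proof}
We have $U=X[Y]/(Y^{p_i}-x_i^{p_i})X[Y]$, where the $i$-th generator of $R$ acts as $Y$. The polynomial $Y^{p_i}-x_i^{p_i}$ is a product of $p_i$ factors $Y-\epsilon x_i$ with $\epsilon^{p_i}=1$, possibly repeated. The module $X[Y]/(Y-\epsilon x_i)X[Y]$ is $X$ with the action of $x_i$ rescaled by $\epsilon$. It is isomorphic to $X$, as we see by multiplying the summand $X_a$ in \eqref{dec} by $\epsilon^a$. The partial products of the factors therefore give the filtration. The middle map in the sequence is multiplication by $Y-x_i$.
\end{proof}

Let $M\subset\LL$ be the monoid generated by $\vc$ and those $\vx_i$ with $p_i=2$.

\begin{lem}\label{diff}
Let $t\ge4$. No two elements of $\Sigma$ differ by a non-zero element of $M$. If $p_i=3$, then no two differ by $\vx_i+m\vc$ with $m\ge0$.
\end{lem}

\begin{proof}
Over a complete intersection of codimension $d$, the Betti numbers of a finitely generated module are $O(n^{d-1})$, and those of the residue field have exactly this order of growth \cite{A}. Let $\mathcal N\subset\DD$ consist of the objects whose Betti numbers are $O(n^{t-4})$. It is a thick subcategory, stable under twists, and it does not contain $\kk$. It contains $U=R\otimes_{R^i}F$, because $R$ is free over $R^i$ and $R^i$ has codimension $t-3$. Since $F_\Sigma$ generates $\DD$, the object $F$ is non-zero in $\DD/\mathcal N$.

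The sequence in Lemma \ref{induce} gives a morphism $\chi:F\to F(-\vc)[2]$ in $\DD$ that is invertible in $\DD/\mathcal N$. If $p_i=2$, the filtration gives such a morphism $F\to F(-\vx_i)[1]$. Composing their twists and suspensions, we obtain for every non-zero $\vy\in M$ a non-zero morphism $F\to F(-\vy)[n]$ with $n>0$. This proves the first claim.

Let $p_i=3$, and let $U'$ be the kernel of $U\to F$. The connecting morphism $F\to U'[1]$ is invertible in $\DD/\mathcal N$. So the extension classes
\[
F\to F(-\vx_i)[1]\to F(-2\vx_i)[2]
\]
of the filtration are consecutive maps of a triangle in $\DD/\mathcal N$. They cannot both vanish there, since $F(-\vx_i)\ne0$. Composing a non-vanishing one with twists and suspensions of $\chi$ shows that $\sHom(F,F(-\vx_i-m\vc)[2m+1])\ne0$ for all $m\ge0$.
\end{proof}

\begin{prop}\label{four}
We have $t=3$.
\end{prop}

\begin{proof}
Suppose $t\ge4$.

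\emph{Step 1: reduction to type $(2,2,2,q)$.} By Lemma \ref{diff}, $\Sigma$ embeds in $\LL/\ZZ\vc$, so $\rho\le P$. If $p_1=2$, then $\Sigma$ embeds in $\LL/\ZZ\vx_1$, so $\rho\le P/2$. If $p_1=3$, then any difference $n\vx_1$ of elements of $\Sigma$ with $n>0$ has $n\equiv2\pmod3$. So each coset of $\ZZ\vx_1$ contains at most two elements of $\Sigma$, and $\rho\le2P/3$.

On the other hand, $\rho>P(t-2-t/p_1)$ by \eqref{rho}. This leaves only $t=4$ and $p_1=2$, and then
\[
0\ge\rho-\frac P2=2p_2p_3p_4\Big(1-\frac1{p_2}-\frac1{p_3}-\frac1{p_4}\Big)+p_2+p_3+p_4 .
\]
The bracket must be negative, so $(p_2,p_3)$ is $(2,2)$ or $(2,3)$. In the second case the right side is $3p_4-7>0$. Hence the type is $(2,2,2,q)$, and $\rho=5q-4$.

\emph{Step 2: a lower bound from $K_0$.} Let $V=\{0,\vx_1-\vx_2,\vx_1-\vx_3,\vx_2-\vx_3\}$, a Klein four-group. We claim that $\Sigma$ meets at least $2q-1$ cosets of $V$.

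The space $K=K_0(\DD)\otimes\QQ$ is a cyclic $\QQ[\LL]$-module generated by $[F]$. Let $\tau_i$ be the twist by $-\vx_i$, and put $\nu_i=1+\tau_i+\dots+\tau_i^{p_i-1}$. For $i\ne j$, let $R^{ij}$ be the polynomial ring in the two remaining generators. Then $R=R^i\otimes_{R^{ij}}R^j$, so the module
\[
R\otimes_{R^i}(R\otimes_{R^j}F)\cong R\otimes_{R^{ij}}F
\]
is free. By Lemma \ref{induce}, $\nu_i\nu_j=0$ on $K$.

Consider the isotypic component of $K$ for a non-trivial character of $V$. After permuting the indices $1,2,3$, we have $\tau_2=\tau_3=-\tau_1$ on it. Then $0=\nu_1\nu_2+\nu_2\nu_3=2(1-\tau_1)$, and $0=\nu_1\nu_4=2\nu_4$. So the component is a cyclic module over $\QQ[\tau_4]/(\nu_4)$, of dimension at most $q-1$. The trivial component thus has dimension at least $5q-4-3(q-1)=2q-1$. It is spanned by the projections of the classes $[F(\vx)]$, $\vx\in\Sigma$, and these depend only on $\vx+V$. The claim follows.

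\emph{Step 3: an upper bound from $M$.} The subgroup $\ZZ\vx_1\oplus V$ has index $q$ in $\LL$, and its cosets cut $\Sigma$ into $q$ slices. The monoid $M$ contains $n\vx_1+V$ for all $n\ge2$, and three of the four elements of $\vx_1+V$. By Lemma \ref{diff}, each slice either lies in one coset of $V$, or consists of two elements whose difference lies in $\vx_1+V$.

Let $m$ be the number of slices of the second kind. Then $5q-4\le4q-2m$, while Step 2 gives $q+m\ge2q-1$. Hence $q=2$ and $m=1$, and the other slice is a full coset $\vy+V$. The two elements of the slice of the second kind represent both cosets of the index two subgroup $\ZZ\vx_4+V$. So one of them differs from an element of $\vy+V$ by a non-zero multiple of $\vx_4$. Since $p_4=2$, this contradicts Lemma \ref{diff}.
\end{proof}

\begin{thm}\label{orbit}
The Picard orbit of an indecomposable vector bundle contains the summands of a tilting object in $\svect$ if and only if $\XX$ has weight type $(2,p,q)$ and the orbit consists of the Auslander bundles.
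\end{thm}

\begin{proof}
The condition is necessary by Propositions \ref{four}, \ref{three} and \ref{twopq}. It is sufficient because $T_1$ is tilting for all $p,q\ge2$ \cite[Theorem B]{DR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{BKLO} B. Bollob\'as, G. Kindler, I. Leader and R. O'Donnell, \emph{Eliminating cycles in the discrete torus}, Algorithmica 50 (2008), 446--454.

\bibitem{B} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CRW} J. Chen, S. Ruan and W. Weng, \emph{Brieskorn--Pham singularities via ACM bundles on Geigle--Lenzing projective spaces}, arXiv:2501.15375.

\bibitem{DR} Q. Dong and S. Ruan, \emph{On two open questions for extension bundles}, arXiv:2401.02179.

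\bibitem{DZ} Q. Dong and H. Zhang, \emph{Tilting objects via recollements and $p$-cycles on weighted projective lines}, arXiv:2510.03208.

\bibitem{G} D. Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly 86 (1979), 818--827.

\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, in: Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{HIMO} M. Herschend, O. Iyama, H. Minamoto and S. Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. 285 (2023), no. 1412.

\bibitem{K} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. 237 (2013), 194--251.

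\bibitem{T} R. Takahashi, \emph{Classifying thick subcategories of the stable category of Cohen--Macaulay modules}, Adv. Math. 225 (2010), 2076--2116.

\bibitem{W} W. Weng, \emph{A recollement approach to Brieskorn--Pham singularities}, arXiv:2512.09692.

\end{thebibliography}

\end{document}
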